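# Predictivity of Neutrino Mass Sum Rules to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many flavour models predict a sum rule for the three complex light neutrino masses, which constrains the mass ordering, the lightest mass and neutrinoless double beta decay. The most general test of the stability of these predictions has been a numerical scan, which assumes a small shift of each complex mass. We show that this assumption can fail for a correction of about 1.5% to the mass matrix. We replace it by three bounds with optimal constants, which hold to all orders, for any flavour structure of the correction and for arbitrarily close masses. For every sum rule we obtain in closed form the smallest correction that produces a given spectrum. With current data, a 10% correction cannot restore any forbidden ordering if the lightest mass is below 39 meV. Seven of the twelve standard sum rules need corrections of about 25% or more to meet the ΛCDM mass limit. For four sum rules we also find the exact minimum of the effective Majorana mass in normal ordering, taken over all 10% corrections.

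## 1 Introduction

Flavour models are best tested through the correlations they predict. If the neutrino masses depend on only two complex parameters, the complex eigenvalues obey a mass sum rule (SR), such as $\tilde m_1+\tilde m_2=\tilde m_3$. Twelve such rules occur in more than sixty models. Their predictions were worked out in Refs. [1–3], extended to modular symmetries in Ref. [4], and compared with recent data in Refs. [5, 6]. The last three works take the SRs to be exact.

A SR is not protected by any symmetry [7], so it cannot be excluded without control over its corrections. A shift of one eigenvalue was considered in Ref. [1], and renormalisation group (RGE) effects in Ref. [8]. The most general treatment we know is that of Gehrlein, Merle and Spinrath [9]. They expand in small shifts of the three complex masses, scan over violations of the SR of up to 30%, and find mostly mild changes.

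Models, however, correct mass *matrices*. When $m_1\simeq m_2$, a small change of the matrix can change the solar angle and the Majorana phases strongly, as is well known for RGE running [10, 11]. Indeed, the regions of Ref. [9] do not always contain those of Ref. [8]. It has thus remained open which predictions survive *every* correction of a given size. We answer this completely for the spectrum. For the effective mass $m_{ee}$ we derive bounds for all SRs, and exact minima for several. The tools are adapted from matrix perturbation theory [12–15], and we prove them in the form needed.

Sec. 2 solves the problem scanned in Ref. [9], shows its limitation, and derives the general bounds. Sec. 3 matches them to the usual sources of corrections. Sec. 4 contains the predictions, and we conclude in Sec. 5. Estimates on eigenvectors are collected in Appendix A.

## 2 Parametrisation and geometrical interpretation

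We use the conventions of Ref. [9]. With $a_i=c_im_i^d$ and $c_3=1$, a SR reads

$$s\equiv a_1e^{i(\chi_1-d\phi_1)}+a_2e^{i(\chi_2-d\phi_2)}+a_3=0,\tag{2.1}$$

where $\phi_{1,2}$ are the Majorana phases. For fractional $d$ any branch is allowed. Eq. (2.1) describes a triangle with sides $a_i$. As in Ref. [9] we leave the Dirac phase $\delta$ free, so only $\alpha=\phi_1-\phi_2$ and $\chi=\chi_1-\chi_2$ will matter.

| SR | 1 | 2 | 3 | 4 | 5 | 6 | 7, 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $c_1$ | 1 | 1 | 1 | 1/2 | $\sqrt3-1$ | 1 | 1 | 1 | 1 | 1/3 | 1/2 |
| $c_2$ | 1 | 2 | 2 | 1/2 | $2-\sqrt3$ | 1 | 2 | 2 | 2 | 1 | 1/2 |
| $d$ | 1 | 1 | 1 | 1 | 1 | −1 | −1 | −1 | 1/2 | 1/2 | −1/2 |
| $\chi$ | 0 | 0 | π | 0 | π | 0 | π | ±π/2 | 0, π | π | 0 |

*Table 1: The twelve SRs, numbered as in Ref. [9].*

We write $m$ for the lightest mass, $q_i=|U_{ei}|^2$, and $m_{ee}=|\sum_im_iU_{ei}^2|$. NO and IO denote normal and inverted ordering. All numbers below are evaluations of explicit formulas at the rounded NuFit 7.0 best fit [16]:

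$$\Delta m^2_{21}=74.5\ \text{meV}^2,\quad \Delta m^2_{31}=2514\ \text{meV}^2\ \text{(NO)},\quad \Delta m^2_{32}=-2526\ \text{meV}^2\ \text{(IO)},$$

$$(q_1,q_2,q_3)=(0.6804,\ 0.2972,\ 0.0224).$$

### 2.1 The open triangle

Ref. [9] scans the region $|\hat s|\le b$, where $\hat s=s/\max_i m_i^d$. This region can be found exactly. Put $B=b\max_i m_i^d$. At fixed $\alpha$, a common shift of $\phi_1$ and $\phi_2$ rotates the sum of the first two terms of Eq. (2.1) freely. Hence $\alpha$ is allowed if and only if

$$(a_3-B)_+^2\le a_1^2+a_2^2+2a_1a_2\cos(\chi-d\alpha)\le(a_3+B)^2,\tag{2.2}$$

where $x_+=\max(x,0)$. For each allowed $\alpha$, varying $\delta$ fills the interval

$$|G-q_3m_3|\le m_{ee}\le G+q_3m_3,\qquad G=|q_1m_1+q_2m_2e^{i\alpha}|.\tag{2.3}$$

This gives the allowed region for any SR and any $b$. For SR 7 in NO with $b=0.3$, for example, the lowest mass solves $2m_1/m_2+m_1/m_3=0.7$. The result is 2.9 meV, with the present data or those of Ref. [9], where 4.0 meV is quoted.

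### 2.2 A small correction with large $\hat s$

The quantity $\hat s$ does not measure the size of a correction. To see this, take a basis in which the electron points along $(\cos\theta_{13},0,\sin\theta_{13}e^{-i\delta})$ and the mass matrix is $N\oplus m_3$. Up to an overall phase, the solar block $N$ differs from $\frac12(m_1+m_2)V$ by a matrix of norm $\frac12(m_2-m_1)$, where

$$V=\begin{pmatrix}v&-it\\-it&v^*\end{pmatrix},\qquad v=\cos\tfrac\alpha2+i\cos2\theta_{12}\sin\tfrac\alpha2,\qquad t=\sin2\theta_{12}\sin\tfrac\alpha2 .$$

Throughout, the norm of a matrix is its largest singular value.

Let $N_0$ be a leading-order (LO) block with the same masses, and with parameters $(\theta_{12}^0,\alpha_0)$ that give the same $|t|$. Since $|v|^2+t^2=1$, we have $V_0=\Phi V\Phi$ for some $\Phi=\mathrm{diag}(e^{i\beta},\pm e^{-i\beta})$. The block $\Phi N\Phi$ has the same $q_i$ and $\alpha$ as $N$, and

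$$\|\Phi N\Phi-N_0\|\le m_2-m_1.\tag{2.4}$$

In IO this is at most 1.51% of $m_1$.

Now take SR 1 in IO at $m_3=m_2-m_1$, where $\alpha_0=\pi$, with the golden-ratio angle $\sin^22\theta_{12}^0=0.8$. By Eq. (2.4), a 1.5% correction leads to the measured $\sin^22\theta_{12}=0.8463$ with $|\cos(\alpha/2)|=0.234$. Then

$$|\hat s|\ge\frac{(m_1+m_2)|\cos(\alpha/2)|-m_3}{m_2}>0.44 .$$

This exceeds the largest violation considered in Ref. [9].

### 2.3 Arbitrary corrections

We work in the basis where the LO mass matrix is $D=\mathrm{diag}(\mu_1,\mu_2,\mu_3)$, with $\mu_i>0$. The LO electron is a unit vector $e_0$, and $p_i=|e_{0,i}|^2$. We write the corrected matrix as

$$M=Z^T(D+\Delta)Z,\qquad \|D^{-1/2}\Delta D^{-1/2}\|\le\eta<1,\tag{2.5}$$

with $\Delta$ complex symmetric and $Z$ invertible. Every invertible Majorana mass matrix has this form. For $Z=1$ and diagonal $\Delta$, the condition says that each complex mass has a relative shift of at most $\eta$, which is the setting of Ref. [9]. With $\sigma_\pm$ the largest and smallest singular values of $Z$, we define the *distortion*

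$$K=\frac{\sigma_+^2}{\sigma_-^2}\,\frac{1+\eta}{1-\eta}.\tag{2.6}$$

A "10% correction" means $Z=1$ and $\eta=0.1$, so that $K=11/9$.

Let $e$ be the corrected electron direction, and let $M=\sum_im_iu_i^*u_i^\dagger$ with orthonormal $u_i$. Then $U_{ei}=u_i^\dagger e$ and $m_{ee}=|e^TMe|$. For unit vectors we use the angle $\angle(x,y)=\arccos|x^\dagger y|$, which obeys the triangle inequality. We set

$$w=\frac{Ze}{|Ze|},\qquad \vartheta=\angle(w,e_0),\qquad \tau=\arccos\Big|\sum_iU_{ei}^2\Big|,$$

and denote the LO value of $\tau$ by $\tau_0$. Pairing the $m_i$ with the $\mu_i$ in order of size, we have three bounds:

$$\sigma_-^2(1-\eta)\le m_i/\mu_i\le\sigma_+^2(1+\eta),\tag{2.7}$$

$$|\tau-\tau_0|\le\arcsin\eta+2\vartheta\qquad(\text{for }Z=1),\tag{2.8}$$

$$\left|\frac{m_{ee}}{|Ze|^2}-|w^TDw|\right|\le\eta\sum_i\mu_i|w_i|^2.\tag{2.9}$$

None involves an expansion or a mass difference. Eq. (2.7) is the Majorana version of the theorems of Ostrowski [12] and of Veselić and Slapničar [13]. The proof of Eq. (2.8) uses an argument on polar factors due to Horn and Steinberg [14].

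*Derivation.* By Eq. (2.5), both $|y^T\Delta y|$ and $|y^\dagger\Delta y|$ are at most $\eta\,y^\dagger Dy$ for every $y$. Taking $y=w$ gives Eq. (2.9).

For Eq. (2.7), label the masses in decreasing order for the moment. The real quadratic form $\mathrm{Re}\,x^TMx$ on $\mathbb C^3=\mathbb R^6$ has eigenvalues $\pm m_i$. Put $y=Zx$. Consider the real $k$-dimensional subspace where $y$ is real and $y_j=0$ for $j>k$. There the form is at least $(1-\eta)\mu_k\sigma_-^2|x|^2$. On the subspace of codimension $k-1$ where $\mathrm{Re}\,y_j=0$ for $j<k$, it is at most

$$\sum_j\mu_j\left[(1+\eta)(\mathrm{Re}\,y_j)^2-(1-\eta)(\mathrm{Im}\,y_j)^2\right]\le(1+\eta)\mu_k\sigma_+^2|x|^2 .$$

The Courant–Fischer min–max principle now gives Eq. (2.7).

For Eq. (2.8), write $M=WP$, where $W=\sum_iu_i^*u_i^\dagger$ is unitary and $P=\sum_im_iu_iu_i^\dagger$ is positive. If $Wx=\lambda x$, then

$$\lambda\,x^\dagger Px=x^\dagger Mx=x^\dagger Dx+x^\dagger\Delta x .$$

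The right-hand side lies in a disc of relative radius $\eta$ around a positive number, so $|\arg\lambda|\le\arcsin\eta$. As this holds for every eigenvalue, $\angle(We,e)\le\arcsin\eta$. Finally $\tau=\angle(e^*,We)$ and $\tau_0=\angle(e_0^*,e_0)$, so the triangle inequality gives Eq. (2.8). ∎

The constants cannot be improved. Diagonal corrections saturate Eqs. (2.7) and (2.9). Eq. (2.8) is saturated for $p=(\frac12,\frac12,0)$ by opposite phase shifts of the first two states.

For $\theta_{13}=0$ one has $\sin\tau=|t|$. The stable phase variable is thus the combination that the example of Sec. 2.2 preserves. This agrees with the description of exactly degenerate neutrinos by $W$ alone [17].

### 2.4 The smallest correction

To apply a SR we must say which LO state becomes which neutrino. Call a pairing *admissible* if Eq. (2.7) holds for each pair. Pairing by size is always admissible. We count a model under a given SR if some admissible pairing sends the third LO state to $\nu_3$, and we allow both pairings of the solar states. Any other model realises the SR with permuted coefficients, to which the same formulas apply. Appendix A.1 shows that the measured $\theta_{13}$ enforces our assignment for 10% corrections with $m\le43$ meV, if $\vartheta=0$ and $p_{1,2}\ge\frac14$.

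Our central result is the following. *For a given pairing, the spectrum $(m_1,m_2,m_3)$ can be obtained from the SR (2.1) with distortion at most $K$ if and only if*

$$K\ge K_{\min}=\max(1,R),\qquad R=\max_{\{i,j,k\}=\{1,2,3\}}\left(\frac{a_i}{a_j+a_k}\right)^{1/|d|}.\tag{2.10}$$

For $Z=1$ this means $\eta\ge(K_{\min}-1)/(K_{\min}+1)$.

*Derivation.* The LO sides $a_i^0=c_i\mu_i^d$ obey $a_i^0\le a_j^0+a_k^0$. By Eq. (2.7), the three ratios $a_i/a_i^0$ differ by at most a factor $K^{|d|}$. Hence $a_i\le K^{|d|}(a_j+a_k)$.

Conversely, if $R\le1$ the triangle closes without any correction. If $R>1$, divide the longest side by $R^{|d|}$. This gives a flat LO triangle. A real diagonal $\Delta$ with $\Delta_{ii}=\pm\eta\mu_i$ and $(1+\eta)/(1-\eta)=R$ then restores the mass ratios, and the LO scale is free. ∎

Off-diagonal corrections therefore never enlarge the set of allowed spectra, however much they change the phases. The optimal correction leaves the mixing matrix unchanged. The result holds for any $c_i$ and $d\ne0$, including the modular SRs of Ref. [4] with their coefficients taken at LO.

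## 3 Origin of corrections

### 3.1 Higher-dimensional operators

A correction to the Weinberg operator is a $\Delta$. In a type I seesaw, a correction $Y_0\to Y$ of the Yukawa matrix is $Z=Y_0^{-1}Y$.

In seesaw models with $d=-1$, where $Y_0$ is proportional to a unitary matrix, one may also correct the heavy mass matrix by a relative amount $E$ with $\|E\|\le\eta$. Write

$$(1+E)^{-1}=\frac{1+E'}{1-\eta^2},\qquad E'=-(\eta^2+E)(1+E)^{-1}.$$

Then $\|E'\|\le\eta$, because

$$\eta^2|(1+E)x|^2-|(\eta^2+E)x|^2=(1-\eta^2)\left(\eta^2|x|^2-|Ex|^2\right)\ge0 .$$

The overall factor drops out of the SR, so the light masses inherit exactly the same bound $\eta$.

### 3.2 Charged lepton sector

A charged lepton rotation moves $e$ and leaves the neutrino masses unchanged, so $K=1$. Let $\Delta\alpha=\alpha-\alpha_0\in[-\pi,\pi]$. Maximising $|e^\dagger e_0|$ over the phase of the third component gives

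$$\left|\sqrt{p_1q_1}+\sqrt{p_2q_2}\,e^{i\Delta\alpha/2}\right|+\sqrt{p_3q_3}.$$

A rotation by at most $\vartheta$ can therefore produce the row $q$ and the shift $\Delta\alpha$ if and only if

$$\cos\frac{\Delta\alpha}2\ge\frac{(\cos\vartheta-\sqrt{p_3q_3})_+^2-p_1q_1-p_2q_2}{2\sqrt{p_1q_1p_2q_2}}.\tag{3.1}$$

As a check, the model example in Sec. 3.2 of Ref. [9] has $\vartheta=12^\circ$, $p=(0.7236,0.2764,0)$ and $q=(0.6983,0.2801,0.0216)$. Eq. (3.1) gives $|\Delta\alpha|\le0.66$, matching the first-order shift found there.

### 3.3 RGE and Kähler corrections

One-loop running of the Weinberg operator [11] integrates to a diagonal matrix

$$Z_{\ell\ell}\propto\exp\left(-\frac{C}{16\pi^2}\int y_\ell^2\,d\ln Q\right),$$

where $Q$ is the scale, $C=1$ in the MSSM and $C=-3/2$ in the Standard Model. Hence

$$\vartheta=0,\qquad \ln K\le\frac{|C|}{8\pi^2}\int y_\tau^2\,d\ln Q.\tag{3.2}$$

In the MSSM with $y_\tau\le0.7$ over 30 e-folds, $K<1.21$. The benchmark $K=11/9$ thus contains this running, including the cases in which the phases run strongly.

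Non-canonical kinetic terms limit the predictivity of both flavon and modular models [18, 19]. They give a general $Z$, and turn the charged lepton mass matrix into $Z_R^TM_\ell^0Z$. Let $\sigma^R_\pm$ be the extreme singular values of $Z_R$. Then $m_e=|Z_R^TM_\ell^0Ze|\ge\sigma_-^R\sigma_-m_\mu^0\sin\vartheta$, while $m_\mu\le\sigma_+^R\sigma_+m_\mu^0$. Therefore

$$\sin\vartheta\le\frac{\sigma^R_+\sigma_+}{\sigma^R_-\sigma_-}\,\frac{m_e}{m_\mu}.\tag{3.3}$$

By Eq. (2.9), any Kähler correction only rescales $m_{ee}$ in the limit $m_e/m_\mu\to0$, just as running does.

## 4 Results

Table 2 lists the ratios in Eq. (2.10) that can exceed one, for the more favourable pairing of the solar states.

| SR | Ordering | $R$ | $m_{\min}$, $K=1$ | $m_{\min}$, $K=\frac{11}{9}$ | $K_{\min}$, $m=5$ | $K_{\min}$, $m=25$ |
|---|---|---|---|---|---|---|
| 1 | NO | $m_3/(m_1+m_2)$ | 28.1 | 21.5 | 3.36 | 1.09 |
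| 2, 3 | NO | $m_3/(m_1+2m_2)$ | 16.1 | 12.3 | 2.02 | 1 |
| 4 | NO | $2m_3/(m_1+m_2)$ | – | 70.6 | 6.73 | 2.18 |
| 5* | NO | $m_3/(c_1m_2+c_2m_1)$ | – | 70.2 | 5.83 | 2.15 |
| 6 | NO | $(m_1/m_2+m_1/m_3)^{-1}$ | 11.0 | 7.7 | 1.67 | 1 |
| 7–9 | NO | larger of $(2m_1/m_2+m_1/m_3)^{-1}$ and $2(m_2/m_1+m_2/m_3)^{-1}$ | 4.4 | 3.5 | 1 | 1.31 |
| 10 | NO | $m_3/(\sqrt{m_1}+2\sqrt{m_2})^2$ | 1.4 | 0.28 | 1 | 1 |
| 11 | NO | $m_3/(\sqrt{m_1}/3+\sqrt{m_2})^2$ | 32.9 | 24.6 | 3.31 | 1.21 |
| 12 | NO | $(\sqrt{m_1/m_2}+2\sqrt{m_1/m_3})^{-2}$ | 2.6 | 2.1 | 1 | 1 |
| 1 | IO | $m_2/(m_1+m_3)$ | 0.75 | 0 | 1 | 1 |
| 2*, 3* | IO | $2m_1/(m_2+m_3)$ | – | 39.9 | 1.79 | 1.37 |
| 4 | IO | $m_2/(m_1+2m_3)$ | 0.37 | 0 | 1 | 1 |
| 5 | IO | $c_1m_1/(c_2m_2+m_3)$ | 25.7 | 17.2 | 1.97 | 1.01 |
| 6 | IO | $(m_3/m_1+m_3/m_2)^{-1}$ | 28.8 | 22.4 | 5.01 | 1.12 |
| 7–9* | IO | $(2m_3/m_1+m_3/m_2)^{-1}$ | 17.6 | 14.1 | 3.33 | 1 |
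| 10* | IO | $4m_1/(\sqrt{m_2}+\sqrt{m_3})^2$ | – | 42.1 | 2.28 | 1.42 |
| 11* | IO | $m_1/(\sqrt{m_2}/3+\sqrt{m_3})^2$ | 24.4 | 16.9 | 2.35 | 1 |
| 12 | IO | $4(\sqrt{m_3/m_1}+\sqrt{m_3/m_2})^{-2}$ | – | 71.0 | 10.0 | 2.23 |

*Table 2: Lowest allowed mass and smallest distortion, with masses in meV. A dash marks a forbidden ordering. A star means that the solar states are exchanged.*

With one exception, each ratio decreases with $m$. In most rows this is because every ratio of a lighter to a heavier mass increases. The other IO entries are increasing functions of $m_1^d/(c\,m_2^d+m_3^d)$ with $0<c,d\le1$. Their derivative has the sign of $c\,\Delta m_{21}^2m_2^{d-2}-(m_1^2-m_3^2)m_3^{d-2}$, which is negative. The exception is the second ratio for SRs 7–9 in NO, which has a single maximum.

### 4.1 Restoring forbidden orderings

No correction with $K\le11/9$ restores a forbidden ordering for $m<39$ meV. By Eq. (3.2) this includes RGE effects, without the leading-logarithm approximation or the sign arguments of Refs. [8, 9].

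For $m\le25$ meV, the cosmological benchmark used for NO in Ref. [6], the smallest corrections that restore the ordering are

$$\eta=0.16\ (\text{SRs 2, 3}),\quad 0.17\ (\text{SR 10}),\quad 0.37\ (\text{SRs 4, 5}),\quad 0.38\ (\text{SR 12}).$$

Ref. [9] singled out SR 10 as the fragile case. Measured by the size of the correction, SRs 2 and 3 are more fragile. The difference arises because $\hat s$ weights a given relative mass shift by $|d|$.

### 4.2 The lower bound on $m$

The lowest mass solves $R(m_{\min})=K$, and is zero if $R(0)\le K$. For SRs 7–9 in NO, a 10% correction widens the window 4.4–5.8 meV to 3.5–8.9 meV, and opens a second one above 37 meV.

In ΛCDM, DESI finds $\sum_im_i<64.2$ meV at 95% credibility [20], which requires NO and $m<5$ meV. If this limit holds, SRs 1–6 and 11 all need $K>1.66$, corresponding to $\eta$ of about 25% or more. SRs 1, 4, 5 and 11 need more than 50%. The limit depends on the cosmological model. Under the weaker condition $m\le25$ meV, a 10% correction is enough for every SR that allows NO.

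### 4.3 Neutrinoless double beta decay

Take $Z=1$ and $\vartheta=0$. For every SR, Eq. (2.9) gives

$$\min_\mu\,(G_0-L)\le m_{ee}\le\max_\mu\,(G_0+L),\tag{4.1}$$

$$G_0=|p_1\mu_1+p_2\mu_2e^{i\alpha_0}|,\qquad L=p_3\mu_3+\eta\sum_ip_i\mu_i .$$

The extrema run over $m_i/(1+\eta)\le\mu_i\le m_i/(1-\eta)$, for both solar pairings, with $\alpha_0$ any solution of Eq. (2.2) for the LO masses and $B=0$. An arbitrary matrix correction is thereby reduced to an elementary function of three variables. Note that the *LO* mixing enters, as Sec. 2.2 leads one to expect.

For comparison with Refs. [5, 9] we now take $p_i=q_i$ and NO. We call the minimum of $m_{ee}$ over all masses and all corrections of size $\eta$ the *floor*. Define the increasing functions

$$f_\pm(m)=q_1m_1\pm q_2m_2-q_3m_3 .$$

One always has $m_{ee}\ge f_-(m)$, and $f_-$ vanishes at $m_*=6.34$ meV.

**SRs 3 and 6.** For $m_{\min}\le m$ and $R(m)>1$, the flat LO triangle of Sec. 2.4 has $\alpha_0=\pi$. The optimal correction preserves this phase, so $m_{ee}=|f_-(m)|$ is attained for a suitable $\delta$ whenever $m\ge m_*$. The floor is therefore exactly $[f_-(m_{\min})]_+$, for every $\eta$. In particular, $m_{ee}$ can vanish if and only if $K\ge R(m_*)$, that is,

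$$\eta\ge0.291\quad(\text{SR 3}),\qquad \eta\ge0.164\quad(\text{SR 6}).\tag{4.2}$$

The necessity of $K\ge R(m_*)$ holds for any $Z$ and any LO mixing.

Corrections with $\Delta=0$ and $\vartheta=0$, as in Sec. 3.3, give $m_{ee}=0$ only if it vanishes at LO. For SR 6 with tri-bimaximal LO mixing this forces $\mu\propto(1,2,2)$. Eq. (2.7) then requires $K\ge m_3/m_2>4.7$, compared with $R(m_*)=1.39$ for a general correction.

**SRs 7 and 8.** We take $\eta=0.1$. At $m_{\min}=3.485$ meV the flat triangle has $\alpha_0=0$, so $f_+(m_{\min})=4.01$ meV is attained. We show that nothing lower is possible.

For $m\ge16$ meV, $f_->4.2$ meV. For $m\le16$ meV, the exchanged pairing is excluded, since it needs $m_1/m_2+m_1/m_3\ge2/K$. The SR gives

$$\left|\frac{\mu_2}{2\mu_1}e^{i\alpha_0}-1\right|=\frac{\mu_2}{2\mu_3}\le\frac{Km_2}{2m_3}<0.212.\tag{4.3}$$

Thus $|\alpha_0|<\arcsin0.212$, and $\cos\tau_0\ge|q_1+q_2e^{i\alpha_0}|-q_3>0.9504$. Eq. (2.8) then yields $\cos\tau>0.9145$.

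Let $\psi_i$ be the phase of $U_{ei}^2$ relative to $\sum_jU_{ej}^2$, so that $\sum_iq_i(1-\cos\psi_i)=1-\cos\tau$. Using $m_1<m_2<m_3$ and $1-\cos\psi_3\le2$, we find

$$m_{ee}\ge\sum_iq_im_i\cos\psi_i\ge f_+-m_2(1-\cos\tau-2q_3)\ge f_+-0.041\,m_2 .$$

The last expression increases with $m$ and equals 4.03 meV at $m=4$ meV. The remaining interval $m_{\min}\le m\le4$ meV is treated in Appendix A.2.

**SR 1.** Eliminating $\alpha_0$ gives

$$G_0^2=(q_1-q_2)(q_1\mu_1^2-q_2\mu_2^2)+q_1q_2\mu_3^2 .$$

For $\eta=0.1$ and either pairing, Eq. (4.1) implies

$$m_{ee}\ge\sqrt{0.2419\,m^2+409.6\ \text{meV}^2}-0.1087\,m_2-0.0274\,m_3 .$$

For $m\ge m_{\min}$ the root has slope above 0.22, so the bound increases from its value 18.8 meV at $m_{\min}$. The flat triangle attains $f_+(m_{\min})=20.3$ meV.

| SR | 1 | 3 | 6 | 7, 8 |
|---|---|---|---|---|
| $\eta=0$ | 26.6 | 4.35 | 2.17 | 4.76 |
| $\eta=0.1$ | between 18.8 and 20.3 | 2.73 | 0.67 | 4.01 |

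*Table 3: Floor of $m_{ee}$ in meV for NO.*

## 5 Summary and conclusions

The violation $\hat s$ of a neutrino mass sum rule can be large even when the correction to the mass matrix is very small. The predictions are nevertheless stable, because the masses, the angle $\tau$ and the effective mass obey the all-orders bounds (2.7)–(2.9). Our parametrisation covers higher-dimensional operators, charged lepton rotations, running and Kähler corrections.

For the spectrum the problem is solved. Eq. (2.10) is necessary and sufficient, and turns any mass measurement into the smallest correction that a model must contain.

For $m_{ee}$ we have given the regions of Ref. [9] in closed form, a bound for all SRs under general corrections, and exact floors for SRs 3, 6, 7 and 8. The bound (4.1) need not be attained at each $m$, and the exact boundary in the $(m,m_{ee})$ plane under general corrections remains open.

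## A Notes on eigenvectors and phases

Let $Z=1$ and $\vartheta=0$. The following is a residual estimate in the spirit of Davis and Kahan [15]. A state $u_k=x+iy$, with $x,y$ real, obeys $\Delta u_k=m_ku_k^*-Du_k$. Inserting this into $|D^{-1/2}\Delta u_k|\le\eta|D^{1/2}u_k|$ gives

$$\sum_j\left[g_+(\mu_j)x_j^2+g_-(\mu_j)y_j^2\right]\le0,\qquad g_\pm(\mu)=\frac{(m_k\mp\mu)^2}{\mu}-\eta^2\mu.\tag{A.1}$$

Here $g_-\ge g_+$ and $g_\pm\ge2m_k(\sqrt{1-\eta^2}\mp1)$. The function $g_+$ is convex, with zeros at $m_k/(1\pm\eta)$.

### A.1 The third state

Take $k=3$. Let $\rho=m_3/m_2$ in NO and $\rho=m_1/m_3$ in IO, and suppose $\rho>K$. Let $\zeta$ be the angle between $u_3$ and the LO state paired with it by size.

By Eq. (2.7), the other two LO masses are at most $m_2/(1-\eta)$ in NO, and at least $m_1/(1+\eta)$ in IO. In both cases they have $g_+\ge m_3(1-\eta)(\rho-1)(\rho-K)/\rho$. Eq. (A.1) therefore gives

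$$\tan^2\zeta\le\frac{2\rho\,(1-\sqrt{1-\eta^2})}{(1-\eta)(\rho-1)(\rho-K)}.\tag{A.2}$$

If this LO state were the first or second, $p_{1,2}\ge\frac14$ would require $\zeta\ge30^\circ-\theta_{13}$, so $\tan^2\zeta>0.15$. The right-hand side of Eq. (A.2) increases with $\eta$ and decreases with $\rho$. It is below 0.15 at $(\eta,\rho)=(0.1,1.5)$, $(0.2,2.2)$ and $(0.3,3.2)$. The first case covers $m\le43$ meV in both orderings, and the last covers the thresholds (4.2).

### A.2 The floor for SRs 7 and 8

Let $\eta=0.1$, $p_i=q_i$ and $3.485\le m\le4$, with masses in meV. Then $m_2<9.52$, $m_1/m_2<0.4205$ and $m_2/m_3<0.19$. The first inequality in Eq. (4.3) gives $\mu_2/\mu_3<0.233$, and hence $\sin^2(\alpha_0/2)<0.0035$. For $k=1,2$ we have $g_+(\mu_j)\ge0.6\,m_k$ for $j\ne k$, and $g_-\ge3.98\,m_k$.

Put $r_k=m_k/\mu_k-1$, so that $-g_+(\mu_k)=\mu_k(\eta^2-r_k^2)$. Write $e_j=\sqrt{q_j}\,e^{i\beta_j}$, with the overall phase chosen so that $\beta_k=0$. If $\xi_k$ is the phase of $u_k^\dagger e$, then

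$$\sqrt{q_k}\sin\xi_k=\sum_j\sqrt{q_j}\,(x_j\sin\beta_j-y_j\cos\beta_j).$$

The Cauchy–Schwarz inequality and Eq. (A.1) give

$$q_k\sin^2\xi_k\le\frac{\mu_k}{m_k}(\eta^2-r_k^2)\left[\frac1{3.98}+\frac{0.0035\,q_1+q_3}{0.6}\right]\le0.33\,(\eta^2-r_k^2).\tag{A.3}$$

Next define the non-negative quantities

$$h_0=\frac2{\mu_2}+\frac1{\mu_3}-\frac1{\mu_1},\quad h_1=\frac{\eta+r_1}{m_1},\quad h_2=\frac{2(\eta-r_2)}{m_2},\quad h_3=\frac{\eta-r_3}{m_3}.$$

Their sum is $h=(1+\eta)(2/m_2+1/m_3)-(1-\eta)/m_1$. It vanishes at $m_{\min}$ and its first term decreases with $m$, so $h\le0.9\,(m-m_{\min})/m_{\min}^2$.

The law of cosines for the LO triangle gives

$$\sin^2\frac{\alpha_0}2\le\frac{\mu_1\mu_2}{4\mu_3}h_0\le0.26\,h_0 .$$

With $\eta^2-r_k^2\le2\eta(\eta\pm r_k)$, Eq. (A.3) gives $\sin^2\xi_1\le0.39\,h_1$ and $\sin^2\xi_2\le1.06\,h_2$. Since $\alpha/2=\alpha_0/2\pm(\xi_1-\xi_2)$ modulo $\pi$, a second use of Cauchy–Schwarz yields

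$$\sin^2\frac\alpha2\le(0.26+0.39+1.06)\,h\le0.127\,(m-m_{\min}).$$

Finally, $G\ge(q_1m_1+q_2m_2)\cos^2(\alpha/2)$. On this interval $q_1m_1+q_2m_2\le5.55$ and $f_+'\ge0.78$. Hence

$$m_{ee}\ge f_+(m)-0.71\,(m-m_{\min})\ge f_+(m_{\min}),$$

which completes the proof. ∎

## References

[1] J. Barry and W. Rodejohann, Nucl. Phys. B 842 (2011) 33, arXiv:1007.5217.

[2] L. Dorame, D. Meloni, S. Morisi, E. Peinado and J. W. F. Valle, Nucl. Phys. B 861 (2012) 259, arXiv:1111.5614.

[3] S. F. King, A. Merle and A. J. Stuart, JHEP 12 (2013) 005, arXiv:1307.2901.

[4] J. Gehrlein and M. Spinrath, arXiv:2012.04131.

[5] P. B. Denton and J. Gehrlein, arXiv:2308.09737.

[6] P. B. Denton, J. Gehrlein and H. Truelson, arXiv:2606.05291.

[7] J. Gehrlein and M. Spinrath, arXiv:1704.02371.

[8] J. Gehrlein, A. Merle and M. Spinrath, JHEP 09 (2015) 066, arXiv:1506.06139.

[9] J. Gehrlein, A. Merle and M. Spinrath, Phys. Rev. D 94 (2016) 093003, arXiv:1606.04965.

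[10] N. Haba, Y. Matsui and N. Okamura, hep-ph/0005075.

[11] S. Antusch, J. Kersten, M. Lindner and M. Ratz, Nucl. Phys. B 674 (2003) 401, hep-ph/0305273.

[12] A. M. Ostrowski, Proc. Natl. Acad. Sci. USA 45 (1959) 740.

[13] K. Veselić and I. Slapničar, Linear Algebra Appl. 195 (1993) 81.

[14] A. Horn and R. Steinberg, Pacific J. Math. 9 (1959) 541.

[15] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. 7 (1970) 1.

[16] I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J. P. Pinheiro and T. Schwetz, arXiv:2612.27390.

[17] G. C. Branco, M. N. Rebelo and J. I. Silva-Marcos, Phys. Rev. Lett. 82 (1999) 683.

[18] M.-C. Chen, M. Fallbacher, M. Ratz and C. Staudt, arXiv:1208.2947; see also J. R. Espinosa and A. Ibarra, hep-ph/0405095, and S. F. King et al., hep-ph/0407012.

[19] M.-C. Chen, S. Ramos-Sánchez and M. Ratz, arXiv:1909.06910.

[20] W. Elbers et al. (DESI Collaboration), arXiv:2503.14744.
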